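# The Weakest Fluctuations in a Model of Passive Scalar Advection: Exact Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling of the weakest fluctuations in Kraichnan's model of a passive scalar, for every dimension $d\ge2$ and every velocity exponent $0<\xi<2$. No closure or small parameter is used. At fixed velocity the scalar increment across a distance $R$ is Gaussian, and we prove two-sided bounds on the lower tail of its variance, uniformly in the Péclet number. They show that the exponents of the generalized structure functions obey $\zeta_p=\alpha p+O(1)$ as $p\to-\infty$, with the exact slope $\alpha=2-\xi/2$. This exceeds the normal slope $\zeta_2/2$ by exactly one. The probability density of the increment is analytic, and its nearest complex singularities lie at a distance of order $R^\alpha$. We also prove that forced and freely decaying scalars have different exponents at sufficiently negative orders.

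## 1. Introduction

In Kraichnan's model [1] a scalar $\Theta(x,t)$, $x\in\mathbb R^d$, $d\geq2$, obeys

$$[\partial_t-\kappa\nabla^2+u\cdot\nabla]\,\Theta=f. \tag{1.1}$$

The incompressible velocity $u$ and the large-scale forcing $f$ are independent centered Gaussian fields, white in time:

$$\langle u_i(x,t)u_j(y,t')\rangle=\mathcal C_{ij}(x-y)\delta(t-t'),\qquad \langle f(x,t)f(y,t')\rangle=\Phi(x-y)\delta(t-t'). \tag{1.2}$$

The eddy diffusivity $h(R)=\mathcal C(0)-\mathcal C(R)$ grows like $R^\xi$, $0<\xi<2$. We take the outer scale as the unit of length, and write $\eta=\kappa^{1/\xi}$ for the inner scale and $\gamma=2-\xi$. The structure functions of the increment $\Delta\Theta=\Theta(x+R)-\Theta(x)$ define the scaling exponents,

$$S_p(R)=\langle|\Delta\Theta|^p\rangle\sim R^{\zeta_p},\qquad \zeta_2=\gamma. \tag{1.3}$$

Fairhall, Gat, L'vov and Procaccia [2] computed the 2-point exponents in every angular sector and related the dissipation to the structure functions. They argued that the scaling is either normal, $\zeta_p=p\gamma/2$, or follows the law proposed by Kraichnan [3],

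$$\zeta_p(\zeta_p+d-\gamma)=p\,d\gamma/2. \tag{1.4}$$

The last step of that argument relied on a particular form of the conditional average of the dissipation. Calculations of zero modes [4–6] soon gave a different answer. For even $p$ and small $\xi$,

$$\zeta_p=\frac{p\gamma}{2}-\frac{p(p-2)\,\xi}{2(d+2)}+O(\xi^2). \tag{1.5}$$

High orders were treated at large $d$ by an instanton method [7]; see [8] for a review. On the rigorous side, the stationary correlations have been constructed [9], the second-order regularity is known sharply [10], and so is the $W^{s,p}$ threshold for rough initial data [11]. The analog of (1.5) was recently proved for frozen flows with a small Hurst exponent [12]. All of these calculations of stationary anomalous exponents need a small parameter.

They also concern positive orders, which probe the strongest fluctuations. The weakest fluctuations are probed by negative orders, or by inverse statistics [13]. The work closest to ours is Kraichnan's study of the distribution of $\Delta\Theta$ within his closure [14], and the solutions for spatially smooth flows [15–17]. In the smooth one-dimensional model of [17] the distribution has a core of width proportional to $R$. We know of no corresponding result for rough flows.

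The quantity that we study is the variance $V_R$ of $\Delta\Theta$ at fixed velocity. Since $\Delta\Theta$ is Gaussian at fixed velocity, $V_R$ determines its distribution. Define

$$\Sigma_p(R)=\langle V_R^{p/2}\rangle. \tag{1.6}$$

If $m$ independently forced scalars are carried by the same flow, the vector of their increments satisfies

$$\langle|\Delta\boldsymbol\Theta|^p\rangle=2^{p/2}\,\frac{\Gamma((m+p)/2)}{\Gamma(m/2)}\,\Sigma_p(R),\qquad p>-m. \tag{1.7}$$

Thus $\Sigma_p$ is a constant multiple of $S_p$ for $p>-1$. For lower $p$ it is the ordinary structure function of a scalar with enough components. We use it to define $\zeta_p$ for all real $p$.

Our main result is the following. There are positive constants $c,C,A$, independent of $\kappa$, such that for $\eta\le R\le1$ and $v\ge C\eta^{2\alpha}$,

$$\boxed{\;c\,R^{A}\,e^{-CR^{2\alpha}/v}\ \le\ {\rm Prob}\{V_R\le v\}\ \le\ C\,e^{-cR^{2\alpha}/v},\qquad \alpha=1+\frac{\gamma}{2}=2-\frac\xi2.\;} \tag{1.8}$$

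The upper bound holds for all $v>0$, and $A$ depends only on $d$ and $\xi$. We derive three consequences in the limit $\kappa\to0$.

(i) For every $p<0$,

$$\alpha p\le\zeta_p\le\alpha p+A. \tag{1.9}$$

Hence the largest singularity exponent, $\lim_{p\to-\infty}\zeta_p/p$, is exactly $\alpha$.

(ii) The probability density of $\Delta\Theta$ is analytic in a strip around the real axis. The largest such strip has a width of order $R^\alpha$.

(iii) For a freely decaying scalar, $\zeta_p/p\to+\infty$ as $p\to-\infty$. The exponents at sufficiently negative orders are therefore not universal.

We do not compute the exponents of positive order, nor the best value of $A$.

Section 2 sets up the Lagrangian description and the estimates needed later. Section 3 proves the upper bound in (1.8). Section 4 contains the main step: with a probability independent of the scale, the flow mixes the scalar faster than any prescribed power law. Section 5 deduces the lower bound, and Section 6 derives (i)–(iii). Section 7 is a summary. A construction of stirring fields is given in the Appendix.

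## 2. The Lagrangian representation and the 2-point quantities

### A. The variance at fixed velocity

We take

$$\mathcal C_{ij}(x)=\int dk\,e^{ik\cdot x}\Big(\delta_{ij}-\frac{k_ik_j}{k^2}\Big)E(k),\qquad E(k)=\frac{1}{(1+k^2)^{(d+\xi)/2}(1+\eta_u^2k^2)^2}, \tag{2.1}$$

with any viscous scale $0<\eta_u\le\eta\le1$, and read (1.1) in the Stratonovich sense. The cutoff makes all the stochastic equations below classical [18]. Constants $c,C$ may change from line to line, but never depend on $\eta$ or $\eta_u$.

As quadratic forms,

$$h(x)\le C\min(|x|,1)^\xi,\qquad h(x)+2\kappa\ge c\min(|x|,1)^\xi. \tag{2.2}$$

The first bound follows from $1-\cos k\cdot x\le\min(2,k^2x^2)$. For $|x|\ge\eta$ the second follows by keeping only the shell $1\le k\min(|x|,1)\le2$, and for $|x|<\eta$ it follows from $\kappa=\eta^\xi$.

The forcing spectrum $\hat\Phi\ge0$ is smooth, even, compactly supported and not identically zero. It need not be isotropic. The function $g=\Phi(0)-\Phi$ then satisfies

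$$c\min(|x|,1)^2\le g(x)\le C|x|^2. \tag{2.3}$$

Put $dW_t=-u(\cdot,-t)\,dt$. Particles followed backward in time obey

$$dX_t=dW_t(X_t)+\sqrt{2\kappa}\,d\beta_t,$$

where $\beta$ is an independent Brownian motion. Let $\mathcal K_t(x,dy)$ be the law of $X_t$ at fixed velocity. For a finite signed measure $\mu$ write $\mu_t=\mu\mathcal K_t$. We denote the total variation by $\|\mu\|$, and call $\mu$ *neutral* if its total mass is zero.

Neutrality is conserved, and $|\mu_t|\le|\mu|\mathcal K_t$. After any fixed time $T$, the measure $\mu_T$ is propagated by an independent copy of the noise. Consequently, a lower bound on a probability that holds for all deterministic initial measures can be applied over successive time intervals, and the bounds multiply.

The stationary increment is $\int_0^\infty dt\int\mu_t(dy)f(y,-t)$ with $\mu=\delta_R-\delta_0$. As is well known [8,15,16], it is therefore Gaussian at fixed velocity, with variance $V_R=V(\delta_R-\delta_0)$, where

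$$V(\mu)=\int_0^\infty U(\mu_t)\,dt,\qquad U(\mu)=\iint\Phi(x-y)\,\mu(dx)\mu(dy). \tag{2.4}$$

Both $U^{1/2}$ and $V^{1/2}$ are seminorms. A neutral measure can be written as $\int\mu(dx)(\delta_x-\delta_o)$ for any point $o$. So (2.3) and the Schwarz inequality give, for neutral $\mu$,

$$U(\mu)\le C\,\|\mu\|\int|x-o|^2\,|\mu|(dx). \tag{2.5}$$

### B. The 2-point Green's function

The separation $Z_t$ of two particles with independent molecular noises is a martingale. Its generator is the symmetric operator

$$\hat M=(h_{ij}+2\kappa\delta_{ij})\partial_i\partial_j=\partial_i(h_{ij}+2\kappa\delta_{ij})\partial_j .$$

On radial functions $\hat M=r^{1-d}\partial_r\,r^{d-1}H(r)\partial_r$, with $H(r)\ge c\min(r,1)^\xi$ by (2.2). Integrating twice from the origin, we find for any radial $C^2$ function $F$

$$|F(z)-F(0)|\le C\,(|z|^\gamma+|z|^2)\,\sup|\hat MF|. \tag{2.6}$$

We use this inequality twice.

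First, bound $\hat\Phi$ by a radial spectrum of the same kind, which can only increase $U$. Let $\tilde\Phi$ be its covariance, and take $F=\int_0^Te^{t\hat M}\tilde\Phi\,dt$. Then $|\hat MF|\le2\tilde\Phi(0)$ and $\int_0^T\langle U(\mu_t)\rangle dt\le2[F(0)-F(R)]$ for $\mu=\delta_R-\delta_0$. Letting $T\to\infty$ gives $\langle V_R\rangle\le C(R^\gamma+R^2)$. By Minkowski's inequality, for neutral $\mu$,

$$\langle V(\mu)\rangle\le C\Big[\int(1+|x-o|)\,|\mu|(dx)\Big]^2. \tag{2.7}$$

Second, let $G_t(z,z')$ be the kernel of $e^{t\hat M}$, and put $G_t(z)=G_t(z,0)$. The Fourier transform of $G_t(z,\cdot)$ is $\langle\hat{\mathcal K}_t(z,k)\hat{\mathcal K}_t(0,k)^*\rangle$. By homogeneity and the Schwarz inequality its modulus is at most $\hat G_t(k)=\langle|\hat{\mathcal K}_t(0,k)|^2\rangle\in[0,1]$. It follows that $G_t(z,z')\le G_t(0)$, and that

$$\langle\|\mu_t\|_{L^2}^2\rangle=\iint G_t(x-y)\mu(dx)\mu(dy)=\int\frac{dk}{(2\pi)^d}\,\hat G_t(k)|\hat\mu(k)|^2. \tag{2.8}$$

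Heat kernel bounds for this model are known [9]. We derive the ones we need, in a form that is uniform in the cutoffs.

Split $e^{t\hat M}$ at the times $t/4$ and $3t/4$, and use $\|\hat Me^{t\hat M/2}\|_{L^2\to L^2}\le1/t$. This gives $|\hat MG_t|\le G_{t/2}(0)/t$. By (2.6),

$$0\le G_t(0)-G_t(z)\le C_0\,t^{-1}G_{t/2}(0)\,|z|^\gamma,\qquad|z|\le1. \tag{2.9}$$

Let $t,\epsilon\le1$. Integrate (2.9) over $|z|^\gamma\le\epsilon t$ and use $\int G_t=1$:

$$t^{d/\gamma}G_t(0)\le C\epsilon^{-d/\gamma}+C_0\epsilon\,2^{d/\gamma}\,(t/2)^{d/\gamma}G_{t/2}(0).$$

The supremum of the left side over $t\le1$ is finite, because uniform ellipticity at $\kappa>0$ gives $G_t(0)\le C_\kappa t^{-d/2}$. Choosing $C_0\epsilon2^{d/\gamma}\le1/2$, we obtain $G_t(0)\le Ct^{-d/\gamma}$ with $C$ independent of $\kappa$.

Now take $t=\ell^\gamma\le1$ and $K\ge1$, and average (2.9) over the sphere $|z|=\ell/K$. The spherical average of $1-\cos k\cdot z$ is bounded below for $|k||z|\ge1$. Hence $\int_{|k|>K/\ell}\hat G_t\,dk\le C\ell^{-d}K^{-\gamma}$, and (2.8) yields

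$$\ell^d\,\langle\|\mu_{\ell^\gamma}\|_{L^2}^2\rangle\le C\int_{|k|\le K}|\hat\mu(k/\ell)|^2dk+CK^{-\gamma}\|\mu\|^2. \tag{2.10}$$

We shall also use the standard exponential inequality for martingales. Suppose a continuous martingale has covariance rate at most $D$ until it has moved a distance $a$. Then

$${\rm Prob}\{\text{it moves by }a\text{ within time }t\}\le2d\,e^{-a^2/(2dDt)}. \tag{2.11}$$

### C. Moving frames and prescribed eddies

Sweeping is removed by a smoothed version of the Belinicher–L'vov transformation [19]. Given a scale $\eta\le\ell\le1$ and a smooth, compactly supported probability density $\varphi$, let the origin $o_t$ move according to

$$do_t=\int dy\,\varphi(y)\,dW_t(o_t+\ell y).$$

By (2.2) and Jensen's inequality, $Y_t=X_t-o_t$ is a martingale whose covariance rate is at most $C_\varphi(\ell+|Y_t|)^\xi$.

Next we prescribe an eddy in this frame. Let $b_t(y)$, $0\le t\le T$, be a deterministic divergence-free field, smooth and compactly supported in $y$, that vanishes on the support of $\varphi(y/\ell)$. By Girsanov's theorem there is an equivalent probability $\mathbb Q$ under which $W_t(x)-\int_0^tb_s(x-o_s)ds$ has the original law of $W$.

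Under $\mathbb Q$, the process $Y_t$ has drift $b_t(Y_t)$, and the bound on its covariance rate is unchanged. The density of $\mathbb Q$ depends only on the velocity, so $\mathcal K_t$ is still the law of a particle at fixed velocity. The second moment of this density is $e^I$, where

$$I=\int_0^T\|b_t\|_E^2\,dt,\qquad\|b\|_E^2=(2\pi)^{-2d}\int\frac{|\hat b(k)|^2}{E(k)}\,dk.$$

By the Schwarz inequality, every event $\mathcal E$ satisfies

$${\rm Prob}(\mathcal E)\ge e^{-I}\,\mathbb Q(\mathcal E)^2. \tag{2.12}$$

For a fixed smooth, compactly supported field $B$, rescaling $k$ in the integral gives

$$\|B(\cdot/r)\|_E^2\le C_B\,r^{-\xi},\qquad\eta\le r\le1. \tag{2.13}$$

An eddy of size $r$ with velocity $r^{1-\gamma}$, acting for a time $r^\gamma$, thus has a cost $I$ bounded independently of $r$.

Finally, for $n\ge2$ put $w_n(y)=(1+|y|^2)^{n/2}$ and

$$N_{n,L}(\mu_t)=\int w_n\Big(\frac{x-o_t}{L}\Big)|\mu_t|(dx).$$

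Suppose that $L\ge\ell$ and that $b_t$ vanishes outside $[-L,L]^d$; the case $b=0$ is included. Choose a smooth weight $\tilde w_n$ comparable to $w_n$, equal to one on $[-1,1]^d$, with second derivatives at most $Cw_{n-2}$. The drift does not act on $\tilde w_n(Y/L)$, and the diffusion contributes at most $C_{n,\varphi}L^{-\gamma}\tilde w_n(Y/L)$. Itô's formula and $|\mu_t|\le|\mu|\mathcal K_t$ give

$$\langle N_{n,L}(\mu_t)\rangle_{\mathbb Q}\le C_n\exp(C_{n,\varphi}\,t/L^\gamma)\,N_{n,L}(\mu). \tag{2.14}$$

Neither constant depends on $b$, and $C_n$ does not depend on $\varphi$.

## 3. The upper bound: direct action of the forcing

Two particles at a distance $R$ keep roughly that distance for a time $R^\gamma$. During this time the forcing adds variance to the increment at a rate of order $R^2$. This is the origin of the exponent $2\alpha=2+\gamma$.

To make this precise, let $\eta\le R\le1$ and $\mu=\delta_R-\delta_0$. Let $Z$ be the separation of two particles released at $R$ and $0$. Let $Z^{(1)}$ and $Z^{(2)}$ be the separations of two particles released both at $R$, and both at $0$. Then

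$$U(\mu_t)=\big\langle2g(Z_t)-g(Z_t^{(1)})-g(Z_t^{(2)})\,\big|\,u\big\rangle. \tag{3.1}$$

By (2.3), $g(z)\ge c_1R^2$ for $|z|\ge R/2$. There is also a fixed $\theta>0$ such that $g(z)\le c_1R^2/2$ for $|z|\le\theta R$. Therefore $U(\mu_t)\ge c_1R^2-D_t$, where

$$D_t=\Big\langle2c_1R^2\,\mathbf 1_{|Z_t|<R/2}+C\sum_{i=1,2}|Z_t^{(i)}|^2\,\mathbf 1_{|Z_t^{(i)}|>\theta R}\,\Big|\,u\Big\rangle\ge0.$$

Since $\kappa\le R^\xi$, the covariance rate of a separation is at most $Ca^\xi$ inside any ball of radius $a\ge\theta R$. So (2.11) gives

$${\rm Prob}\{|Z_t|<R/2\}\le2d\,e^{-cR^\gamma/t},\qquad{\rm Prob}\{|Z_t^{(i)}|>a\}\le2d\,e^{-ca^\gamma/t}\quad(a\ge\theta R).$$

Integrating over $a$, we get

$$\langle D_t\rangle\le CR^2e^{-cR^\gamma/t},\qquad t\le R^\gamma. \tag{3.2}$$

Set $T=2v/(c_1R^2)$ and suppose that $T\le R^\gamma$. The event $V_R\le v$ implies $\int_0^TD_t\,dt\ge c_1R^2T/2$. By (3.2) and Markov's inequality, its probability is at most

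$$Ce^{-cR^\gamma/T}=Ce^{-c'R^{2\alpha}/v}.$$

If $T>R^\gamma$, the same bound is trivial once $C$ is large enough. This proves the upper bound in (1.8).

## 4. Mixing over one step of scales

Typically $V_R$ is dominated by late times, when the two clouds of particles are much larger than $R$. For the lower bound we must show that all these contributions can be suppressed at a cost that is only a power of $R$.

Fix $n\ge2$, and let $[\mu]_\ell$ be the minimum of $N_{n,\ell}(\mu)$ over the position of the origin. This section proves the following statement.

*There are constants $\Lambda\ge2$, $0<\tau\le1$ and $s_0>0$, depending only on $d,\xi,n$, with this property. Let $\eta\le\ell\le1$, let $\mu$ be neutral with $[\mu]_\ell<\infty$, and put $T=(2+\tau)\ell^\gamma$. Then, with probability at least $s_0$,*

$$[\mu_T]_{\Lambda\ell}\le\Lambda^{1-n}[\mu]_\ell\qquad\text{and}\qquad\int_0^TU(\mu_t)\,dt\le C\ell^{2+\gamma}[\mu]_\ell^2. \tag{4.1}$$

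The step has three stages: free evolution, fast stirring, and free evolution. Combining a weighted norm with mixing on a bounded set is the idea of Harris' ergodic theorem [20]. The enhancement of diffusion by fast stirring is familiar from [21]. Here the diffusion is supplied by the rough velocity itself, through (2.10).

By linearity we assume $[\mu]_\ell=1$, and we start the frame at the minimizing point. Lengths are measured in units of $\ell$ and times in units of $\ell^\gamma$. The free stages use a frame with one fixed density $\varphi_0$. Until $\Lambda$ is chosen, unprimed constants do not depend on it.

### A. Free evolution

By (2.14), by (2.10) with $K=1$, and by Markov's inequality, with probability at least $1/2$ we have

$$N_{n,1}(\mu_1)+\|\mu_1\|_{L^2}+\int_0^1N_{n,1}(\mu_t)\,dt\le C_1. \tag{4.2}$$

We condition on any outcome of this stage that satisfies (4.2).

Let $\Box=(-\Lambda,\Lambda)^d$, centered at the current origin, and let $\bar\mu$ be the mean of the density $\mu_1$ over $\Box$. Decompose

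$$\mu_1=\nu+\sigma,\qquad\nu=(\mu_1-\bar\mu)\mathbf 1_\Box .$$

By neutrality, $|\int_\Box\mu_1|\le|\mu_1|(\Box^c)\le C_1\Lambda^{-n}$. Outside $\Box$ we have $w_n(y/\Lambda)\le2^{n/2}\Lambda^{-n}w_n(y)$. Hence

$$N_{n,\Lambda}(\sigma)\le C\Lambda^{-n},\qquad\|\nu\|\le2,\qquad\|\nu\|_{L^2}\le C_1,\qquad N_{2n,\Lambda}(\nu)\le C. \tag{4.3}$$

The remainder $\sigma$ is already small enough. It remains to mix the neutral part $\nu$.

### B. Fast stirring

Let $K\ge1$ and $\epsilon>0$. In the Appendix we construct a *finite* family of smooth divergence-free fields $B(s,y)$, $0\le s\le1$, compactly supported in $\Box$. The family depends only on $d,\Lambda,K,\epsilon$. For each neutral $\nu\in L^2(\Box)$, the time-one map $\Psi$ of at least one member satisfies

$$\int_{|k|\le K}dk\,\Big|\int\nu(y)e^{ik\cdot\Psi(y)}dy\Big|^2\le\epsilon\|\nu\|_{L^2}^2. \tag{4.4}$$

Choose such a member. For a time $\tau$, prescribe the eddy $b_t=\tau^{-1}B(t/\tau,\cdot)$, with $t$ counted from the start of this stage. During the stirring we continue the frame with a density $\varphi$ supported outside the closed cube. By (2.13) the cost satisfies $I\le C'/\tau$, uniformly in $\ell$ and over the family.

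We take $\tau$ so small that the exponential in (2.14) is at most $e$ during this stage, for the weights of order $n$ and $2n$. Then $\langle N_{n,\Lambda}\rangle_{\mathbb Q}$ and $\langle N_{2n,\Lambda}\rangle_{\mathbb Q}$ grow by at most a factor independent of $\Lambda$.

For a particle starting at $y\in\Box$, the martingale part of $Y$ has variance at most $C'\tau$, again by (2.14). The time integral of the Lipschitz constant of $b_t$ does not depend on $\tau$. The inequalities of Doob and Gronwall therefore give

$$\langle|Y_\tau-\Psi(y)|^2\rangle_{\mathbb Q}\le C'\tau.$$

Let $\nu'$ be the measure into which $\nu$ evolves during this stage. For $|k|\le K$, its Fourier transform in the moving frame differs from the inner integral in (4.4), with $k$ replaced by $-k$, by at most $4K^2C'\tau$ in mean square. Reducing $\tau$ if necessary, we obtain

$$\Big\langle\int_{|k|\le K}|\hat\nu'(k)|^2dk\Big\rangle_{\mathbb Q}\le3C_1^2\epsilon. \tag{4.5}$$

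### C. Free evolution and the choice of constants

Let the system evolve freely for one more unit of time. Denote by $\nu''$ and $\sigma''$ the final forms of $\nu$ and $\sigma$. From (2.10), (2.14), (4.3) and (4.5),

$$\langle\|\nu''\|_{L^2}^2\rangle_{\mathbb Q}\le C(\epsilon+K^{-\gamma}),\qquad\langle N_{2n,\Lambda}(\nu'')\rangle_{\mathbb Q}\le C,\qquad\langle N_{n,\Lambda}(\sigma'')\rangle_{\mathbb Q}\le C\Lambda^{-n}. \tag{4.6}$$

Splitting the integral at $|y|=\Lambda^2$ gives

$$N_{n,\Lambda}(\nu'')\le C'_\Lambda\|\nu''\|_{L^2}+\Lambda^{-n}N_{2n,\Lambda}(\nu''),$$

where $C'_\Lambda$ depends only on $\Lambda,n,d$. For any given $\Lambda$ we can choose $K$ and $\epsilon$ so that the first term has mean at most $\Lambda^{-n}$. Using (2.14) also at the intermediate times, we find

$$\langle N_{n,\Lambda}(\mu_{2+\tau})\rangle_{\mathbb Q}\le C_2\Lambda^{-n},\qquad\Big\langle\int_1^{2+\tau}N_{n,\Lambda}(\mu_t)\,dt\Big\rangle_{\mathbb Q}\le C_2, \tag{4.7}$$

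with $C_2$ independent of $\Lambda$.

The constants are now fixed in this order: first $\Lambda=\max(2,4C_2)$, then $K$ and $\epsilon$, then the family of fields, and last $\tau$.

With $\mathbb Q$-probability at least $1/2$, both quantities in (4.7) are at most four times the stated bounds. On this event the first inequality of (4.1) holds. The second follows from (2.5), from $\|\mu_t\|\le1$, and from the bounds on the time integrals in (4.2) and (4.7).

By (2.12), the true conditional probability of this event is at least $e^{-C'/\tau}/4$. Including the first stage, we have proved (4.1) with $s_0=e^{-C'/\tau}/8$.

## 5. The lower bound

### A. Iteration up to the outer scale

Let $\mu$ be neutral with $[\mu]_\rho\le a$, where $\eta\le\rho\le1$. Put $\ell_j=\Lambda^j\rho$, and let $J$ be the largest integer with $\ell_J\le1$. Apply (4.1) successively at the scales $\ell_0,\dots,\ell_{J-1}$. All the steps succeed with probability at least

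$$s_0^J\ge\rho^{A_n},\qquad A_n=\frac{\ln(1/s_0)}{\ln\Lambda}. \tag{5.1}$$

In that case, at the time $T_j$ at which $j$ steps have been completed,

$$[\mu_{T_j}]_{\ell_j}\le a\,\Lambda^{-(n-1)j}. \tag{5.2}$$

Take $n=3$ and $A=A_3$. Since $4-(2+\gamma)=\xi>0$,

$$\int_0^{T_J}U(\mu_t)\,dt\le Ca^2\sum_{j<J}\ell_j^{2+\gamma}\Lambda^{-4j}\le Ca^2\rho^{2\alpha}\sum_{j\ge0}\Lambda^{-\xi j}\le Ca^2\rho^{2\alpha}.$$

By (2.7), the contribution of the later times has conditional mean at most $Ca^2\Lambda^{-4J}\le Ca^2\rho^4\le Ca^2\rho^{2\alpha}$. Markov's inequality gives

$${\rm Prob}\{V(\mu)\le Ca^2\rho^{2\alpha}\}\ge\tfrac12\rho^A. \tag{5.3}$$

For $\mu=\delta_R-\delta_0$ and $\rho=R$, this is the lower bound in (1.8) for $v\ge CR^{2\alpha}$.

### B. Two coalescing points

To reach smaller $v$, we first bring the two points rapidly together. Let $\eta\le\rho\le R$ and $T=\rho^{2\alpha}/R^2$, so that $T\le R^\gamma$. Let $r(t)$ go from $R$ to $\rho$ during $[0,T]$, with $r^{\gamma/2}$ linear in $t$.

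Let $e$ be the direction of $R$. Choose a smooth divergence-free field $B$, supported in the unit ball, that equals $\pm e/2$ on the balls of radius $1/8$ about $\pm e/2$. Such a field is obtained by cutting off an antisymmetric potential of each constant vector.

Start a frame of scale $R$ at the midpoint of the pair, with $\varphi$ supported outside the unit ball. Prescribe

$$b_t(y)=\dot r(t)\,B(y/r(t)).$$

By (2.13) the cost is

$$I\le C\int_0^T\dot r^2r^{-\xi}dt\le\frac{CR^\gamma}{T}=C(R/\rho)^{2\alpha}. \tag{5.4}$$

Consider a particle starting at $\pm Re/2$. Under $\mathbb Q$, its deviation from $\pm r(t)e/2$ is a martingale until it reaches the size $\rho/8$, and its covariance rate is at most $CR^\xi$. By (2.11), it reaches this size before time $T$ with probability at most

$$2d\,e^{-c\rho^2/(R^\xi T)}=2d\,e^{-c(R/\rho)^\gamma}.$$

Moreover, (2.14) gives $\langle w_6(Y_t/R)\rangle_{\mathbb Q}\le C$ for $t\le T$. By the Schwarz inequality,

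$$\langle w_3(Y_T/\rho)\rangle_{\mathbb Q}\le C+C(R/\rho)^3e^{-c(R/\rho)^\gamma/2}\le C.$$

For $\mu=\delta_R-\delta_0$ we thus have $\langle[\mu_T]_\rho\rangle_{\mathbb Q}\le C$. By (2.5) we also have $\langle U(\mu_t)\rangle_{\mathbb Q}\le CR^2$ for $t\le T$.

Markov's inequality, (2.12) and (5.4) now show that with true probability at least $\frac14e^{-C(R/\rho)^{2\alpha}}$,

$$[\mu_T]_\rho\le C,\qquad\int_0^TU(\mu_t)\,dt\le CR^2T=C\rho^{2\alpha}.$$

Apply (5.3) from time $T$ on. The result is

$${\rm Prob}\{V_R\le C_3\rho^{2\alpha}\}\ge\tfrac18\rho^Ae^{-C(R/\rho)^{2\alpha}}\ge cR^Ae^{-C'(R/\rho)^{2\alpha}}. \tag{5.5}$$

In the last step the factor $(\rho/R)^A$ was absorbed in the exponential. Choosing $\rho=\min\{R,(v/C_3)^{1/(2\alpha)}\}$ completes the proof of (1.8).

## 6. Scaling exponents of the structure functions

Since $\langle V_R\rangle\le CR^\gamma$, the laws of $V_R$ are tight as $\kappa\to0$. The bounds (1.8) pass to every limit law, and there they hold for all $v>0$. In this section we work with any such limit.

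### A. Negative orders

For $q>0$ we have $\Sigma_{-q}=\frac q2\int_0^\infty v^{-q/2-1}\,{\rm Prob}\{V_R\le v\}\,dv$. Inserting (1.8) gives

$$cR^A\,\Gamma\Big(1+\frac q2\Big)(CR^\alpha)^{-q}\ \le\ \Sigma_{-q}(R)\ \le\ C\,\Gamma\Big(1+\frac q2\Big)(cR^\alpha)^{-q}. \tag{6.1}$$

The constants are independent of both $R$ and $q$.

Define $\zeta_p$ as the lower limit of $\ln\Sigma_p/\ln R$ as $R\to0$. Then (6.1) proves (1.9), and the same bounds hold for the upper limit.

By Hölder's inequality, $\zeta_p$ is concave. The function $\zeta_p-\alpha p$ is therefore concave and bounded on $p<0$, so it converges as $p\to-\infty$:

$$\zeta_p=\Big(2-\frac\xi2\Big)p+A_\infty+o(1),\qquad0\le A_\infty\le A. \tag{6.2}$$

None of the laws recalled in the Introduction can hold at all real orders:

- Normal scaling fails for $p<-A$, since $\zeta_p-p\gamma/2\le p+A$.
- Equation (1.4) has no real solution for $p<-(d-\gamma)^2/(2d\gamma)$, whereas the true exponents are finite.
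- The parabola in (1.5) falls below the bound $\alpha p$ when $p$ is sufficiently negative.

### B. The probability density of the increment

The generating function is $\mathcal Z(\lambda,R)=\langle e^{i\lambda\Delta\Theta}\rangle=\langle e^{-\lambda^2V_R/2}\rangle$. For any $v>0$,

$$e^{-\lambda^2v/2}\,{\rm Prob}\{V_R\le v\}\le\mathcal Z\le{\rm Prob}\{V_R\le v\}+e^{-\lambda^2v/2}.$$

Taking $v=R^\alpha/|\lambda|$ in (1.8) gives, for all real $\lambda$,

$$cR^Ae^{-C|\lambda|R^\alpha}\le\mathcal Z(\lambda,R)\le Ce^{-c|\lambda|R^\alpha}. \tag{6.3}$$

Let $y_*(R)$ be the supremum of those $s$ for which $\int_0^\infty\mathcal Z e^{s\lambda}d\lambda$ converges. By (6.3),

$$cR^\alpha\le y_*(R)\le CR^\alpha. \tag{6.4}$$

The density $\mathcal P(y,R)=(2\pi)^{-1}\int\mathcal Ze^{-i\lambda y}d\lambda$ is analytic for $|{\rm Im}\,y|<y_*$. The Laplace transform of a positive function is singular at its abscissa of convergence, by the Pringsheim–Landau theorem. Since $\mathcal Z>0$, the density is singular at $y=\pm iy_*$.

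The density therefore has no cusp at any fixed $R$. In units of $R^{\zeta_2/2}$, the scale of the rms increment, its singularities approach the real axis *linearly* in $R$, whatever the values of $\xi$ and $d$.

The identity

$$\partial_y^{2j}\mathcal P(0,R)=(-1)^j(2j-1)!!\,(2\pi)^{-1/2}\,\Sigma_{-2j-1}(R)$$

shows how the exponents (6.2) appear in the statistics of a single scalar.

### C. Decaying scalar

Now set $f=0$. Take Gaussian initial data with covariance $\Phi$, independent of the velocity, and observe the scalar at time $1$. At fixed velocity the increment has variance $V_R^{\rm dec}=U(\mu_1)$, with $\mu=\delta_R-\delta_0$.

Fix any $n\ge2$, and choose $\ell_*\le1$ with $3\ell_*^\gamma\le\Lambda^\gamma-1$. For $\eta\le R\le\ell_*$, run the steps of Section 5A from $\rho=R$, and stop at the last scale $\ell_J\le\ell_*$. The elapsed time is at most $3\sum_{j<J}\ell_j^\gamma\le1$.

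By (5.1) and (5.2), with probability at least $R^{A_n}$ we then have $[\mu_{T_J}]_1\le CR^{n-1}$. For the remaining time we use (2.14) with $\ell=L=1$, together with (2.5). They show that the conditional mean of $U(\mu_1)$ is at most $CR^{2n-2}$. Thus

$${\rm Prob}\{V_R^{\rm dec}\le CR^{2(n-1)}\}\ge\tfrac12R^{A_n}.$$

This bound also passes to the limit $\kappa\to0$, and it gives

$$\zeta_p^{\rm dec}\le(n-1)p+A_n,\qquad p<0. \tag{6.5}$$

Here the value $-\infty$ is allowed. Since $n$ is arbitrary, $\zeta_p^{\rm dec}/p\to+\infty$ as $p\to-\infty$. Taking $n=3$ and comparing with (1.9), we find

$$\zeta_p^{\rm dec}<\zeta_p\qquad\text{for all }p<-2A/\xi. \tag{6.6}$$

## 7. Summary and conclusions

First, one end of the multiscaling spectrum of Kraichnan's model can be determined exactly, for all $\xi$ and $d$. Its position is $\alpha=1+\zeta_2/2$. The same exponent fixes the decay of the generating function and the complex singularities of the probability density.

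Second, this exponent results from two effects. The flow can erase the contribution of all larger scales to an increment, with a probability that is only a power of $R$. It cannot erase at that cost the variance $R^{2+\zeta_2}$ injected directly during the last turnover time. Reducing that variance by a factor $\epsilon$ costs an additional factor $e^{-{\rm const}/\epsilon}$.

Third, a forcing that is confined to large scales still enters the inertial-range exponents at sufficiently negative orders. Without it, arbitrarily small power-law increments occur with power-law probability.

Two questions remain open. The constants $A_\infty$ in (6.2) and $y_*/R^\alpha$ in (6.4) have only been bounded. We also expect, but have not proved, that the forced exponents become exactly linear below a finite order. For small $\xi$, matching the slope of (1.5) to $\alpha$ suggests heuristically that this happens near $p=-(d+2)/\xi$.

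## Appendix: Construction of the stirring fields

We prove (4.4). For $|k|\le K$, expand $e^{ik\cdot y}$ on $\Box$ in the modes $e^{i\pi m\cdot y/\Lambda}$, $m\in\mathbb Z^d$. These functions form a compact family in $L^2(\Box)$. Given $\delta>0$, there is therefore an integer $M\ge2$ such that the terms with $|m|_\infty\ge M$ have norm at most $\delta$ for all such $k$.

Let $\Pi_j(y)=M^jy$ modulo $2\Lambda\mathbb Z^d$, for $j=1,\dots,J_0$. These maps preserve volume on $\Box$. The constant term of the expansion does not contribute, because $\nu$ is neutral. After composition with $\Pi_j$, the terms with $0<|m|_\infty<M$ have frequencies in $M^j\le|m|_\infty<M^{j+1}$. They are thus orthogonal for different $j$, and Bessel's inequality gives

$$\frac1{J_0}\sum_{j=1}^{J_0}\Big|\int\nu\,e^{ik\cdot\Pi_j}dy\Big|^2\le2\Big(\frac{|\Box|}{J_0}+\delta^2\Big)\|\nu\|_{L^2}^2. \tag{A1}$$

Replacing $\Pi_j$ by another map $\Psi_j$ changes the integral by at most $K\|\nu\|_{L^2}\|\Psi_j-\Pi_j\|_{L^2}$. Integrate over $|k|\le K$, and choose $\delta$ small and $J_0$ large. Then (4.4) holds on average over $j$, and hence for some $j$, provided each $\Pi_j$ can be approximated in $L^2$ by time-one maps of smooth divergence-free fields compactly supported in $\Box$.

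This approximation property is classical for $d\ge2$ [22]. For completeness we recall the construction, with the cube rescaled to $(0,1)^d$.

The map $y\mapsto ly$ modulo $1$ is approximated by a permutation of subcubes of side $1/(lq)$. In each coordinate, send the index $aq+b$ to $bl+a$, where $0\le a<l$ and $0\le b<q$. The error tends to zero as $q\to\infty$. It does not matter how each subcube is oriented in its new place.

Every permutation is a product of exchanges of adjacent subcubes. To exchange two of them, center their union at the origin and rescale a planar section to $(-1,1)^2$. Use a stream function $F(y_1^{2s}+y_2^{2s})$ with a large integer $s$. Choose $F$ so that the motion has period $2$ on most closed streamlines, and vanishes near the center and near the boundary. Multiply by a cutoff in the other coordinates.

By central symmetry, the time-one map is the half turn outside a set of arbitrarily small volume. This map exchanges the two subcubes. Concatenating finitely many such flows, with a smooth reparametrization of time, gives the required field.
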